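# Spin injection at low bias: an exact law for magnetic/nonmagnetic *p-n* junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A magnetic $n$-region is believed to inject no spin across a $p$-$n$ junction at low bias. This rule is shown to be false for the very equations from which it was inferred. An injection law valid at every forward bias is derived, and at low bias it is bounded from both sides without the Shockley or depletion approximations. Injection is controlled by the holes that spill into the magnetic side. It is suppressed by only a fraction $N_d/(N_a+N_d)$ of the junction barrier, remains finite in $p^+$-$n$ junctions, and can approach the full equilibrium polarization at arbitrarily small bias. The companion rule, that spin extraction is bounded by the current, is proved.

---

Bipolar spintronics depends on carrying spin from a magnetic semiconductor into a nonmagnetic one. Žutić, Fabian, and Das Sarma [1] formulated the transport equations for this problem. They concluded that a $p$-$n$ junction neither injects nor extracts spin at low bias, because the more populated spin band also faces the higher barrier. The subsequent analytical theory [2] and its extensions to transistors and heterojunctions [3] take the spin-resolved chemical potentials to be constant across the space-charge region, and the rule has entered the reviews [4]. In unipolar structures, however, injection is known to depend on a ratio of spin resistances [5], to be restored by a spin-selective barrier [6], and to be sensitive to fields and band bending [7,8]. This Letter shows that the magnetic part of the space-charge region is itself such a barrier. We obtain an exact injection law, prove two-sided low-bias bounds for every steady state of the nonlinear equations, and give junctions in which the injected polarization exceeds the quasiequilibrium estimate by seven orders of magnitude or more.

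Take an abrupt junction of length $L=a+b$, with $N_a$ acceptors in $-a<x<0$ and $N_d$ donors in $0<x<b$. The forward bias is $V=vV_T>0$, where $V_T=k_BT/q$. The conduction band is split by $2k_BT\,z(x)$, and holes are unpolarized. With the potential $\psi$ in units of $V_T$, charge currents divided by $q$, and spin index $\lambda=\pm1$, the equations of Ref. [1] are

$$j_\lambda=D(n_\lambda'-n_\lambda\psi'-\lambda n_\lambda z'),\qquad j_p=-D_p(p'+p\psi'),\tag{1}$$

$$j_\lambda'=w\left(n_\lambda p-\tfrac12n_i^2e^{\lambda z}\right)+\lambda\frac{s-\alpha_0n}{2T_1},\qquad j_p'=-j',\tag{2}$$

$$N_aL_D^2\,\psi''=n-p+N_a\Theta(-x)-N_d\Theta(x).\tag{3}$$

Here $n,s=n_\uparrow\pm n_\downarrow$ and $j,j_s=j_\uparrow\pm j_\downarrow$. The polarization is $\alpha=s/n$, with equilibrium value $\alpha_0=\tanh z$. The recombination coefficient is $w$, the step function is $\Theta$, and $L_D=(\epsilon V_T/qN_a)^{1/2}$ is the Debye length of the $p$-side. The contacts are ohmic: all densities there take their neutral equilibrium values.

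Let $m^2=n_i^2e^v$. Choose the zero of $\psi$ so that holes in equilibrium with the left contact would have density $\mathcal P=N_ae^{-\psi}$, and put $\mathcal N=m^2/\mathcal P$. We use the Slotboom variables

$$n_\lambda=\tfrac12\mathcal Ne^{\lambda z}u_\lambda,\qquad p=\mathcal Ph,\qquad u=\frac{n}{\mathcal N\cosh z},\qquad y=\frac{u_\uparrow-u_\downarrow}{2}.\tag{4}$$

The contacts impose $(u_\lambda,h)=(e^{-v},1)$ at $-a$ and $(1,e^{-v})$ at $b$. The currents become

$$j_\lambda=\tfrac12D\mathcal Ne^{\lambda z}u_\lambda',\qquad j_p=-D_p\mathcal Ph',\qquad j'=wm^2(uh-e^{-v})\cosh z.\tag{5}$$

Substitution gives $s-\alpha_0n=\mathcal Ny/\cosh z$ and $j_s-\alpha_0j=D\mathcal Ny'/\cosh z$. Equation (2) then yields

$$-\left(\frac{D\mathcal N}{\cosh z}\,y'\right)'+\left(wp+\frac1{T_1}\right)\frac{\mathcal N}{\cosh z}\,y=j\,\alpha_0',\tag{6}$$

with $y=0$ at the contacts. Nonequilibrium spin is thus created only where a current crosses a Zeeman gradient. Albrecht and Smith used the same variable $y$ for a nonmagnetic Schottky depletion layer [8].

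We keep the idealizations of Ref. [1]: Boltzmann statistics, spin doublets, a prescribed splitting, and no band offsets. Diffusivities and recombination rates are spin independent. Diffusive transport requires a mean free path shorter than the scale of the band bending, a condition that is marginal in high-mobility GaAs. Splittings of several $k_BT$ require ferromagnetism or low temperature. Our claims concern Eqs. (1)–(3), and the numbers below are evaluations of analytical formulas.

We first treat a magnetic $n$-side, $z=z_0\Theta(x)$ with $z_0>0$, and write $c=\cosh z_0$. The functions $u_\lambda$ and $j_\lambda$ are continuous at the step. As in Ref. [2], the two sides may have different transport parameters: $D,T_1$ on the left and $D_m,T_m$ on the right. The diffusion lengths are

$$L_n^2=D/wN_a,\qquad L_1^2=DT_1,\qquad L_{sp}^{-2}=L_n^{-2}+L_1^{-2},\qquad L_m^2=D_mT_m.$$

Define three conductances by

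$$G=\min_\varphi\int\left[\frac{D\varphi'^2+\varphi^2/T_1}{\mathcal P}+wh\varphi^2\right]dx,\tag{7}$$

where $\varphi=1$ at $x=0$ and $\varphi=0$ at the contact. The $p$-side gives $G_p$. The $n$-side, with $D_m$ and $T_m$, gives $G_n$. The $p$-side without the $1/T_1$ term gives $G_c\le G_p$.

Our first result is that every steady state, at every forward bias, obeys

$$j_s(0)=\frac{G_p\sinh z_0}{G_n+cG_p}\,j(0),\qquad s=K\,(n-n_{\rm th})\ \text{ at }x=0^-,\qquad K=\frac{G_c\sinh z_0}{G_n+cG_p}.\tag{8}$$

The thermal background is $n_{\rm th}=\theta\mathcal N(0)$, with $e^{-v}\le\theta\le e^{-v}/h_{\min}$ and $h_{\min}$ the minimum of $h$ on the $p$-side. At low bias $n_{\rm th}\simeq n_i^2/p$, so $K$ is the polarization of the injected electrons. Equation (8) has the form of the linear-response formulas [5,6], but it holds in the nonlinear bipolar problem. It shows that $K<\tanh z_0$ at all biases.

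Our second result expresses $K$ at low bias through device parameters alone. Let

$$\Phi=\ln(N_aN_d/cm^2)=(V_b-V)/V_T>0,$$

where $V_b$ is the built-in voltage, and put $\nu=N_d/N_a$ and $E(t)=e^t-1-t$. Let $\psi_*$ be the continuously differentiable function that increases from $0$ to $\Phi$ along the real line and satisfies

$$\tfrac12L_D^2\psi_*'^2=\begin{cases}E(-\psi_*)+(\nu/c)e^{-\Phi}E(\psi_*),&x<0,\\[2pt] \nu E(\psi_*-\Phi)+e^{-\Phi}E(\Phi-\psi_*),&x>0.\end{cases}\tag{9}$$

Equating the two lines at $x=0$ fixes $\Delta=\psi_*(0)$ and $k=\psi_*'(0)$ uniquely. With $p_*=N_ae^{-\psi_*}$, define

$$Q=\int_0^bp_*\,dx,\qquad Q_s=\int_0^bp_*e^{-x/\ell}dx,\qquad d=\int_{-a}^0\Big(1-\frac{p_*}{N_a}\Big)dx\le kL_D^2,\tag{10}$$

where $\ell^{-2}=L_m^{-2}+wp_*(0)/D_m$. Thus $Q$ counts the holes in the magnetic region, and $d$ is the depletion width on the $p$-side.

Assume that the contacts lie well outside the space-charge region:

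$$a\ge4L_D\sqrt{\Phi_0},\qquad b\ge4L_D\sqrt{\Phi_0/\nu},\qquad \Phi_0=\ln[(N_a+n_i)(N_d+n_i)/n_i^2].$$

Low bias will mean $\eta\le1/2$, where

$$\eta=e^{-2\sqrt{\Phi_0}}+\gamma\left[\frac{2c}{N_<}+\frac{4e^\Delta+L^2/4L_D^2}{N_a}\right],\qquad \gamma=\frac{cm^2L}{D_<}\left[wL+\frac{2eD}{N_aa}+\frac{2eD_p}{N_db}\right].\tag{11}$$

Here $N_<=\min(N_a,N_d)$, $D_<=\min(D,D_m,D_p)$, and $e=2.718\ldots$ The terms containing $\gamma$ decrease exponentially with $V_b-V$. Under these conditions every steady state satisfies

$$e^{-3\eta}\,\frac{\rho_s\sinh z_0}{1+C_s\rho_s\cosh z_0}\;\le\;\frac{L_n}{L_{sp}}K\;\le\;e^{3\eta}\,\frac{C_n\,\rho\sinh z_0}{1+\rho\cosh z_0}.\tag{12}$$

In this inequality $\rho=DQ/(D_mN_aL_{sp})$, $\rho_s$ is the same with $Q_s$ in place of $Q$, and

$$C_n=\coth\frac{a-d}{L_n}+\frac d{L_n},\qquad C_s=\coth\frac{a-d}{L_{sp}}+\frac d{L_{sp}}+\frac{e^\Delta dL_{sp}}{L_1^2}.$$

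The two bounds merge when $\eta\ll1$, $a\gg L_n$, $d\ll L_{sp}$, the hole tail is short compared with $\ell$, and the last term of $C_s$ contributes little to the denominator. (That term describes spin flips in the nonmagnetic part of the space-charge region.) Then

$$K\simeq\frac{L_{sp}}{L_n}\,\frac{\rho\sinh z_0}{1+\rho\cosh z_0}.\tag{13}$$

The matching condition of Eq. (9) gives

$$\Delta=1+f(\Phi-2)+O(\Phi e^{\Delta-\Phi}),\qquad f=\frac{N_d}{N_a+N_d}.\tag{14}$$

For $\Phi-\Delta\gg1$, the second line of Eq. (9) is close to $e^{-\psi_*}+\Delta-1$ over the hole tail. Integrating with $dx=d\psi_*/\psi_*'$ gives

$$Q\simeq\sqrt2\,N_aL_D\left[\sqrt{\Delta-1+e^{-\Delta}}-\sqrt{\Delta-1}\right].\tag{15}$$

Equation (9) also gives strict bounds for $x>0$:

$$e^{-\Delta-kx}\le p_*/N_a\le e^{-\Delta-k_1x}+e^{-(\Phi+\Delta)/2}.\tag{16}$$

The first follows from concavity. The second holds for $\Phi-\Delta>2$, because $\psi_*'\ge k_1=[\nu(\Phi-\Delta-2)]^{1/2}/L_D$ while $\psi_*\le(\Phi+\Delta)/2$.

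These formulas show where the accepted rule fails. Holding the chemical potentials constant across the space-charge region leaves only the spin resistance of the neutral $n$-region. Equation (8) then gives

$$K_{\rm qe}=\frac{DL_m}{D_mL_n}\,e^{-\Phi}\sinh z_0,$$

which is proportional to the current. By Eqs. (12) and (16), the true $K$ is $e^{-\Delta}$ times factors at most algebraic in $\Phi$. Up to such factors,

$$K\sim\exp[-f(V_b-V)/V_T].$$

The neglected resistance therefore dominates by $e^{(1-f)\Phi}$, and the discrepancy grows as the bias is lowered. For $N_d\Phi\lesssim N_a$ there is no exponential suppression at all. As $\nu\Phi\to0$, Eq. (15) tends to the bias-independent value $\sqrt{2/e}\,N_aL_D$, reflecting the familiar spillover of holes in $p^+$-$n$ junctions [9]. Physically, the spin-down band edge just inside the magnet lies above the band edge of the neutral $p$-region once $z_0>\Delta$. The two spins then no longer share the same bottleneck.

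The ceiling $\tanh z_0$ is sharp at arbitrarily low bias, for any doping. As $V\to0$, step (i) below forces $u_\lambda,h\to1$, so $\psi$ tends to the equilibrium potential, which is independent of the transport parameters. Equation (7) then gives $G_c/G_p\to1$ as $T_1\to\infty$, and $G_n\to0$ as $D_m\to0$. Hence $K\to\tanh z_0$.

As an illustration we use the room-temperature GaAs parameters of Ref. [1]:

- $N_a=3\times10^{15}$ cm$^{-3}$ and $n_i=1.8\times10^6$ cm$^{-3}$;
- $D=10D_p=103.6$ cm$^2$/s and $T_1=0.2$ ns;
- $w=\tfrac13\times10^{-5}$ cm$^3$/s and relative permittivity $13.1$.

These give $L_D=0.0791$, $L_n=1.018$, $L_1=1.439$, and $L_{sp}=0.831$, all in μm. We take $N_d=10^{14}$ cm$^{-3}$, $a=6$ μm, $b=12$ μm, and $V=0.3$ V, about a third of $V_b$. Equations (10)–(12), (14), and (16) give $\eta<2\times10^{-4}$ and the following values.

| $z_0$ | $D_m$ | $T_m$ | $\Phi$ | $\Delta$ | $\rho_s$ | $C_s$ | $K$ | $K_{\rm qe}$ |
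|---|---|---|---|---|---|---|---|---|
| 5 | $D$ | 0.2 ns | 23.18 | 1.683 | $>0.0127$ | $<1.36$ | $>0.33$ | $9\times10^{-9}$ |
| 1 | $D/40$ | 10 ps | 27.05 | 1.808 | $>0.21$ | $<1.41$ | $>0.13$ | $4\times10^{-12}$ |

The first row has uniform transport parameters and a splitting within the range considered in Ref. [2]. Its lower bound stays above $0.24$ for all $0<V\le0.3$ V. The second row shows that a modest splitting suffices in a low-mobility magnet, even with fast spin relaxation. For the device simulated in Ref. [1] ($f=5/8$, $z_0=0.5$, $V=0.8$ V), Eq. (13) gives $K\sim10^{-5}$, which explains why no injection was seen there.

We now derive Eq. (8). For a step, the source in Eq. (6) is $j(0)\tanh z_0\,\delta(x)$. On each side, $y/y(0)$ solves the Euler equation of the functional (7), and the minimum equals the flux at $x=0$. The jump condition is therefore $m^2(G_p+G_n/c)\,y(0)=j(0)\tanh z_0$, or

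$$y(0)=\frac{j(0)\sinh z_0}{m^2(G_n+cG_p)}.\tag{17}$$

The first relation in Eq. (8) follows from $j_s(0)=m^2G_py(0)$.

For the second, let $\varphi_c$ be the minimizer for $G_c$. On the $p$-side, Eq. (5) reads

$$(Du'/\mathcal P)'=wh(u-e^{-v})-we^{-v}(1-h).$$

Multiplying by $\varphi_c$ and integrating by parts gives

$$j(0)=m^2G_c\,\xi,\qquad \xi=u(0^-)-\theta,\qquad \theta=e^{-v}\Big[1+\frac{w}{G_c}\int(1-h)\varphi_c\,dx\Big].\tag{18}$$

Integrating the Euler equation shows that $G_c\ge w\int h\varphi_c\,dx$. Together with $h\le1$, proved next, this gives the stated range of $\theta$. Equations (17) and (18) give $y(0)=K\xi$, which completes Eq. (8).

The proof of Eq. (12) has five steps. We write $\sigma=1-e^{-v}$.

(i) *Every steady state has $e^{-v}\le u_\lambda,h\le1$.* Let $U\ge1$ be the smallest number for which $A_\lambda=U-u_\lambda$ and $B=h-e^{-v}/U$ are nonnegative. We have

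$$u_\lambda h-e^{-v}=u_\lambda B-e^{-v}A_\lambda/U.$$

By Eq. (2), each of $X=A_\uparrow,A_\downarrow,B$ then obeys an inequality $-(\kappa_1X')'+\kappa_2X\ge0$ with positive coefficients. If $U>1$, all three are positive at the contacts. The strong maximum principle makes them positive everywhere, contradicting the choice of $U$. Exchanging the roles of $u_\lambda$ and $h$ gives the other two bounds.

Steady states also exist. Given $u_\lambda,h$ in this range, solve Eq. (3) for $\psi$, and then solve the linear equations for $u_\lambda$ (with $h$ frozen) and for $h$ (with $u$ frozen). This maps the range continuously and compactly into itself, so Schauder's theorem applies. Three-dimensional existence results are given in Ref. [10]. We do not need uniqueness.

(ii) *The potential has a single barrier.* By (i), $p\le\mathcal P$ and $n\le\mathcal N\cosh z$. Thus $L_D^2\psi''\ge1-e^{-\psi}$ on the $p$-side, with $\psi(-a)\le0$. On the $n$-side, $\Phi-\psi$ obeys the same inequality with $L_D^2/\nu$, and $\Phi-\psi(b)\le0$. By convexity, $\psi$ increases wherever $\psi>0$ on the left and wherever $\psi<\Phi$ on the right. For $x<x'$ it follows that

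$$\begin{aligned}\mathcal N(x')&\ge\min\{\mathcal N(x),N_d/c\}&&\text{if }\psi(x)>0,\\ \mathcal P(x)&\ge\min\{\mathcal P(x'),N_a\}&&\text{if }\psi(x')<\Phi.\end{aligned}\tag{19}$$

At the maximum of $\psi$ we have $n-p\le N_d$. With $n\ge e^{-v}\mathcal N$ and $p\le\mathcal P$, this gives $\psi\le\Phi_0$. The minimum likewise gives $\Phi-\psi\le\Phi_0$.

If $\psi>1$ at some $x\le-a/2$, convexity would give $\psi(0)>(1-1/e)a^2/8L_D^2>\Phi_0$, which is impossible. The same argument applies on the right. Therefore

$$\int_{-a}^0\mathcal P\,dx\ge\frac{N_aa}{2e},\qquad\int_0^b\mathcal N\,dx\ge\frac{N_db}{2ec}.$$

(iii) *The charge density is nearly of Boltzmann form.* Equation (5) and step (i) give

$$|j'|\le\sigma wm^2\cosh z,\qquad 0\le\int_{-a}^0j\mathcal P\,dx\le\sigma Dm^2,\qquad 0\le\int_0^bj_p\mathcal N\,dx\le\sigma D_pm^2.$$

By the mean value theorem and (ii), $|j|\le j_0=\sigma m^2(2eD/N_aa+wa)$ on the left. On the right, $|j|\le j_0+\sigma wcm^2b$. Everywhere, $|j_p|\le\sigma cm^2(2eD_p/N_db+wL)$.

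Now integrate $u'=j/(D\mathcal N\cosh z)$ from $b$, and $h'=-j_p/D_p\mathcal P$ from $-a$. At the step, $u$ jumps by $y(0)\tanh z_0$. Equation (17) and the inequality $G_n\ge D_m/\int_0^b\mathcal P\,dx$ give

$$|y(0)|\le j_0\sinh z_0\int_0^b\frac{dx}{D_m\mathcal N}.$$

Using Eq. (19) and $1/c+\sinh z_0\tanh z_0=c$, we find

$$0\le\mathcal N\cosh z-n\le\sigma\gamma\Big(1+\frac{c\mathcal N}{N_d}\Big),\qquad0\le\mathcal P-p\le\sigma\gamma\Big(1+\frac{\mathcal P}{N_a}\Big).\tag{20}$$

Where the conditions in Eq. (19) fail, Eq. (20) holds directly, because then $c\mathcal N\le cm^2/N_a\le\gamma$ or $\mathcal P\le cm^2/N_d\le\gamma$, respectively.

(iv) *The potential satisfies $|\psi-\psi_*|\le\eta$.* Differentiating Eq. (9) shows that $\psi_*$ solves Eq. (3) with $u=h=1$ and with the dopings shifted by $m^2/N_a$ and $cm^2/N_d$. Both shifts are at most $\gamma$.

Put $\eta_1=c\gamma/N_<\le1/4$, so that $(1-\eta_1)e^{2\eta_1}>1$. By Eq. (20), wherever $\pm(\psi-\psi_*)>2\eta_1$ we have

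$$\pm N_aL_D^2(\psi-\psi_*)''>-2\gamma.$$

Hence $\pm(\psi-\psi_*)-\gamma(x+a)(b-x)/N_aL_D^2$ has no interior maximum above $2\eta_1$.

At the contacts, neutrality puts $\psi$ within $\eta_1$ of $0$ and $\Phi$. Since $E(-t)\ge t-1$, and $E(-t)\ge t^2/e$ for $0\le t\le1$, Eq. (9) gives

$$\psi_*(x)\le\exp\left[-\sqrt{2/e}\,\big(|x|/L_D-\sqrt{2\Delta}\big)\right]\quad\text{for }x\le-L_D\sqrt{2\Delta}.\tag{21}$$

The analogous bound holds for $\Phi-\psi_*$ on the right. So $\psi_*$ is within $e^{-2\sqrt{\Phi_0}}$ of its limits at the contacts, and the claim follows. Equation (20) now also gives $h_{\min}\ge1-\sigma\eta\ge e^{-2\eta}$.

(v) *The conductances are determined by $p_*$.* By (iv), replacing $\mathcal P$ by $p_*$ in Eq. (7), and $h$ by $1$ on the $p$-side, is accurate in the following sense: each true $G$ lies between $e^{-2\eta}$ and $e^\eta$ times the resulting value. It remains to bound those values.

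Since $p_*\le N_a$, we have $G_p\ge D/N_aL_{sp}$ and $G_c\ge D/N_aL_n$. For upper bounds, use the coordinate $t=\int_{-a}^xp_*\,dx/N_a$, which runs from $0$ to $a-d$. The functional for $G_p$ becomes

$$\frac D{N_a}\int\Big(\varphi_t^2+\frac{\varphi^2}{L_{sp}^2}\Big)dt+\frac D{N_a}\int\varphi^2(1-e^{-\psi_*})\Big(\frac1{L_{sp}^2}+\frac{e^{\psi_*}}{L_1^2}\Big)dx.$$

The trial function $\varphi\propto\sinh(t/L_{sp})$ gives $G_p\le C_sD/N_aL_{sp}$. Letting $T_1\to\infty$ gives $G_c\le C_nD/N_aL_n$.

On the $n$-side, dropping the $\varphi^2$ terms gives $G_n\ge D_m/Q$. Also $G_n\le D_m/r(0)$, where

$$\frac1{r(x)}=\min_{\varphi(x)=1,\ \varphi(b)=0}\int_x^b\frac{\varphi'^2+\varphi^2/\ell^2}{p_*}\,dx'.$$

The Euler equation implies $r'=-p_*+r^2/p_*\ell^2$, with $r(b)=0$. Because $p_*$ decreases, $r\le p_*\ell$, so $r'\le-p_*+r/\ell$. Integration gives $r(0)\ge Q_s$. Inserting these six bounds into Eq. (8) proves Eq. (12).

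Two points remain to be checked: that the injected electrons outnumber the background, and that their spin reaches the neutral $p$-region. Integrating $u'$ over the $n$-side, including the jump at $x=0$, gives

$$\xi\left[1+K\tanh z_0+\frac{G_c}{cD_m}\int_0^b\mathcal P\,dx\right]=1-\theta+\delta,\qquad|\delta|\le\frac{\sigma w}{D_m}\int_0^bx\mathcal P\,dx.\tag{22}$$

In both examples, Eq. (16) bounds the last term in the bracket by $0.5$ and $|\delta|$ by $0.06$. Thus $\xi>1/3$, while $\theta<10^{-5}$. The total polarization $\alpha(0^-)=K\xi/(\xi+\theta)$ then equals $K$ to four digits.

On the $p$-side, Eq. (2) gives

$$(Dn\alpha')'+j\alpha'=(n/T_1+wn_i^2)\,\alpha,$$

so $\alpha(x)\le\alpha(0^-)$. For a lower bound, apply Eq. (7) on $(-a,x)$, where $p_*\ge p_*(x)$. This gives $y'/y\le e^{2\eta}L_{sp}^{-1}\coth[(x+a)/L_{sp}]$. Moreover, $u$ has no interior maximum above $e^{-v}/h_{\min}$, so $u(x)\le u(0^-)$ whenever $\xi>2\sigma\eta$. Since $\alpha=y/u$,

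$$\left[\frac{\sinh[(x+a)/L_{sp}]}{\sinh(a/L_{sp})}\right]^{\exp(2\eta)}\le\frac{\alpha(x)}{\alpha(0^-)}\le1.\tag{23}$$

In the first example $\alpha>0.2$ at $x=-0.4$ μm, where by Eq. (21) the holes have recovered more than 93% of their bulk density.

Equations (18) and (22) contain a further effect. In the Shockley model, the electron current into a nonmagnetic $p$-region does not depend on the splitting. Here it is reduced by the bracket in Eq. (22), which approaches $1+L_{sp}/L_n$ at large splitting in the regime of Eq. (13). Light from the $p$-region should therefore become both polarized and weaker in a magnetic field. In a $p^+$-$n$ junction these electrons carry only a small part of the total current, most of which recombines on the $n$-side.

A sharp Zeeman step is not essential. Suppose $z$ rises smoothly within a thin layer across which $j$ and $j_s$ are constant, and beyond which $y\simeq0$. Integrating $D\mathcal Ny'=j_s\cosh z-j\sinh z$ over the layer gives

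$$K\simeq\frac{G_c\int(\mathcal P/D)\sinh z\,dx}{1+G_p\int(\mathcal P/D)\cosh z\,dx}.\tag{24}$$

This is the Moll–Ross–Kroemer integral [11] applied to each spin. Unlike Eq. (12), it is an approximation for which we have not bounded the error.

Finally, consider a magnetic $p$-side and a nonmagnetic $n$-side, and let $D$ and $T_1$ now refer to the $n$-side. The jump condition of Eq. (6) limits the spin current entering the $n$-side to $|j(0)|\tanh z_0$, and $|j_s|$ decreases with $x$. Step (i) and the $n$-side part of step (ii) hold unchanged, so $\mathcal N(x')\ge\min\{\mathcal N(x),N_d\}$ for $x'>x>0$. Equation (7), applied on $(x,b)$, then gives

$$|y(x)|\le\frac{|j(0)|\sqrt{T_1/D}\,\tanh z_0}{\min\{n(x),N_d\}}\tag{25}$$

at every forward bias. In the neutral $n$-region, where $n\simeq N_d$, the spin accumulation is at most proportional to the current. The absence of low-bias extraction found in Ref. [1] is therefore correct.

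In summary, we have replaced the rule of no spin injection at low bias by an exact law with explicit two-sided bounds. The magnetic side of the space-charge region filters spin, with a strength set by the number of holes it contains. The effect is exponentially small in symmetric junctions, though exponentially larger than the quasiequilibrium estimate, and it reaches tens of percent when the magnetic side is lightly doped. Spin extraction remains bounded by the current. A magnetic/nonmagnetic $p$-$n$ junction can thus inject its own equilibrium spin without high injection and without an external spin source.

---

[1] I. Žutić, J. Fabian, and S. Das Sarma, Phys. Rev. Lett. **88**, 066603 (2002); cond-mat/0106085.

[2] J. Fabian, I. Žutić, and S. Das Sarma, Phys. Rev. B **66**, 165301 (2002).

[3] J. Fabian and I. Žutić, Phys. Rev. B **69**, 115314 (2004); I. Žutić, J. Fabian, and S. C. Erwin, cond-mat/0412580. The intrinsic injection in the first paper is a different process, in which minority electrons become polarized inside a magnetic $p$-type base.

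[4] I. Žutić, J. Fabian, and S. Das Sarma, Rev. Mod. Phys. **76**, 323 (2004); J. Fabian, A. Matos-Abiague, C. Ertler, P. Stano, and I. Žutić, Acta Phys. Slovaca **57**, 565 (2007).

[5] P. C. van Son, H. van Kempen, and P. Wyder, Phys. Rev. Lett. **58**, 2271 (1987); M. Johnson and R. H. Silsbee, Phys. Rev. B **35**, 4959 (1987); G. Schmidt *et al.*, Phys. Rev. B **62**, R4790 (2000).

[6] E. I. Rashba, Phys. Rev. B **62**, R16267 (2000); D. L. Smith and R. N. Silver, Phys. Rev. B **64**, 045323 (2001).

[7] Z. G. Yu and M. E. Flatté, cond-mat/0201425; G. Schmidt *et al.*, cond-mat/0206347.

[8] J. D. Albrecht and D. L. Smith, cond-mat/0202131. There the depletion layer lies in the nonmagnetic material and reduces injection.

[9] H. K. Gummel and D. L. Scharfetter, J. Appl. Phys. **38**, 2148 (1967).

[10] A. Glitzky and K. Gärtner, SIAM J. Math. Anal. **41**, 2489 (2010).

[11] J. L. Moll and I. M. Ross, Proc. IRE **44**, 72 (1956); H. Kroemer, Solid-State Electron. **28**, 1101 (1985).
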